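\documentclass[a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cla}{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\ex}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ein}{\operatorname{in}}
\newcommand{\eout}{\operatorname{out}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{Var}}

\title{A Short Proof of the Concentration of Effective Resistance in Sparse Erd\H{o}s--R\'{e}nyi Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
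Sylvester showed that in $\cg(n,p)$ with $c\log n\leq np\leq n^{1/10}$ the effective resistance between two fixed vertices is close to the sum of their reciprocal degrees, with explicit bounds on the error and on the failure probability. We give a short, self-contained proof of this theorem, consisting of one deterministic inequality and one union bound. The proof improves both bounds and needs only that $np$ exceed an absolute constant. As an application we estimate the mean and variance of resistances and hitting times for all $np\geq\log n$.
\end{abstract}
{\small\textbf{Keywords:} Random Graph, Effective Resistance, Anchored Expansion, Hitting Time}\\
{\small\textbf{AMS Subject Classification:} Primary 05C80, 05C81; Secondary 60C05, 60J45.}

\section{Introduction \& Results}

Regard each edge of a graph $G=(V,E)$ as a unit resistor. The effective resistance $R(x,y)$ is the voltage difference needed to drive a unit current from $x$ to $y$. This current has to pass through the $d(x)$ edges at $x$ and the $d(y)$ edges at $y$. If the rest of the graph conducted perfectly, the resistance between non-adjacent vertices would be
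\[ r(x,y):=\frac{1}{d(x)}+\frac{1}{d(y)}. \]

Our general bound, Theorem \ref{resbdd}, says that $R(x,y)$ is close to $r(x,y)$ whenever the connected sets attached to $x$ or $y$ have many outgoing edges. We use it for the random graph $\cg(n,p)$, in which each pair from $V=[n]$ is an edge independently with probability $p$. The aim is a simple proof of the following result, which is the main theorem of \cite{Syl}. Logarithms are natural unless a base is shown.

\begin{theorem}[Sylvester {\cite[Theorem 1.1]{Syl}}]\label{original}
Fix $c>0$, suppose that $c\log n\leq np\leq n^{1/10}$, and put $\varepsilon_n:=\log n/(np\log(np))$. For fixed distinct vertices $i,j$ of $\cg\sim\cg(n,p)$,
\[ \pr{\big|R(i,j)-r(i,j)\big|>9\,\frac{2+\varepsilon_n d(i)}{d(i)^2}+9\,\frac{2+\varepsilon_n d(j)}{d(j)^2}}=o\!\left(e^{-np/4}\right)+o\!\left(n^{-3}\right). \]
\end{theorem}

We obtain it as an immediate consequence of a stronger statement.

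\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $np\geq C$ and let $i,j$ be fixed distinct vertices of $\cg\sim\cg(n,p)$. With probability at least $1-e^{-2np/7}$ the vertices $i$ and $j$ lie in the same component and
\[ r(i,j)-r(i,j)^2\;\leq\; R(i,j)\;\leq\;\left(1+\frac{40}{np}\right)r(i,j). \]
\end{theorem}

The proof in \cite{Syl} constructs a flow of small energy, and most of the work goes into finding a subgraph to carry it. We study the true voltage instead. Its level sets are connected and contain $i$ or $j$. The expected number of trees with $s$ edges through a given vertex is at most $(enp)^s$, while the chance that such a tree spans a set with poor expansion is $e^{-\Omega(nps)}$. So one union bound shows that all the level sets expand, even though the graph may be disconnected and have many vertices of low degree. This gives a Poincar\'e inequality for the voltage, which bounds the excess $R(i,j)-r(i,j)$ in terms of its own square root.

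The same estimates control the expected time $h(i,j)$ that a simple random walk from $i$ takes to reach $j$. The link is Tetali's formula \cite{Tet}, valid in any finite connected graph:
\begin{equation}\label{tetali}
h(i,j)=\frac12\sum_{u\in V}d(u)\big[R(i,j)+R(j,u)-R(i,u)\big].
\end{equation}
Write $\cc$ for the event that $\cg$ is connected.

\begin{theorem}\label{moments}
Let $\cg\sim\cg(n,p)$ with $np\geq\log n$, let $i\neq j$, and let $Z$ be either $np\,R(i,j)/2$ or $h(i,j)/n$. Then
\[ \ex{Z\mid\cc}=1\pm O\!\left(\frac1{np}\right)\qquad\text{and}\qquad\var(Z\mid\cc)=O\!\left(\frac1{np}\right). \]
\end{theorem}

Since $1/(np)\leq\varepsilon_n$, this contains \cite[Theorem 1.2]{Syl}. The results of \cite{Syl} on disjoint paths and on other random walk indices are not treated here.

\subsection{Outline of the Paper}
Section \ref{ressec} proves the deterministic bound, and Section \ref{gnpsec} contains the union bound that verifies its hypothesis in $\cg(n,p)$. Theorems \ref{original} and \ref{main} follow in Section \ref{mainsec}. Section \ref{momsec}, which is not needed for those two theorems, proves Theorem \ref{moments}.

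\subsection{Related Work}
Grimmett and Kesten \cite{GK} studied resistances in random networks on the complete graph. Jonasson \cite{Jon} used explicit flows to prove concentration of resistances in $\cg(n,p)$ for $\omega(\log n)=np\leq n^{1/3}$. Sylvester \cite{Syl} refined this method to reach $np=c\log n$, using a modified breadth-first search, two pruning steps, growth estimates for neighbourhoods, and couplings of pruned and unpruned degrees. We know of no other proof of Theorem \ref{original} in its full range, and we use none of the lemmas of \cite{Syl}.

A second approach is spectral. Lov\'asz \cite{Lov} compares $R(x,y)$ with $r(x,y)$ up to a factor that depends on the spectral gap. Von Luxburg, Radl and Hein \cite{LRH} bound their difference in terms of the gap and the minimum degree. Hoffman, Kahle and Paquette \cite{HKP} control the gap of the giant component when $np=c\log n$ with $c>1/2$. For $c<1$, however, that component has vertices of degree one, so a bound in terms of the minimum degree does not give Theorem \ref{original}. For denser graphs much finer expansions are known, see Ottolini and Steinerberger \cite{OS} and Granet, Joos and Schrodt \cite{GJS}.

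The work closest in method to ours is that of Benjamini and Kozma \cite{BK}. They observed that level sets of the voltage are connected, and used this to bound $R(x,y)$, up to a constant factor, by the isoperimetry of connected sets containing $x$ or $y$. Delmotte and Rau \cite{DR} apply the same observation to Green functions under anchored isoperimetric inequalities, and we borrow the word ``anchored'' from that literature. Splitting a function at a median and integrating over its level sets is the standard proof of the discrete Cheeger inequality \cite{Dod,SJ}. Counting spanning trees to show that connected sets in $\cg(n,p)$ expand is a technique of Fountoulakis and Reed \cite{FR}.

What we add is a way of combining these ideas that keeps the leading term exact. As in \cite{LRH} we split off $r(x,y)$, but we then apply the Cheeger argument only to the voltage on $G-x-y$. We also measure expansion by outgoing edges minus internal edges, which removes any need for bounds on the degrees.

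\subsection{Further Preliminaries}
All graphs are finite and simple. If $x\neq y$ lie in different components then $R(x,y)=\infty$. Otherwise their component carries a \emph{voltage} $f$, unique up to an additive constant, which satisfies Kirchhoff's law
\begin{equation}\label{kirchhoff}
\sum_{v:\,uv\in E}\big(f(u)-f(v)\big)=\mathbf{1}_{u=x}-\mathbf{1}_{u=y}
\end{equation}
at each vertex $u$. Summing over the edges of the component, we have
\begin{equation}\label{energy}
R(x,y)=f(x)-f(y)=\sum_{uv}\big(f(u)-f(v)\big)^2 .
\end{equation}
Adding an edge between $x$ and $y$ changes their resistance from $R$ to $R/(1+R)$, and $R(x,y)$ is at most the graph distance $\dist(x,y)$. These facts can be found in \cite[Chapter 2]{LP}.

We write $a_+:=\max\{a,0\}$ and $a_-:=\max\{-a,0\}$. If $X$ is binomial with parameters $k$ and $p$, then for every $z>0$,
\begin{equation}\label{mgf}
\ex{z^X}=\big(1+(z-1)p\big)^k\leq e^{(z-1)\mathbb{E}[X]}.
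\end{equation}

\section{A Bound on Effective Resistance}\label{ressec}

Fix distinct vertices $x,y$ of a graph $G=(V,E)$ and put $W:=V\setminus\{x,y\}$. For $S\subseteq W$ let $\ein(S)$ be the number of edges inside $S$, and let $\eout(S)$ be the number of edges between $S$ and $W\setminus S$.

\begin{definition}\label{anchored}
A set $S\subseteq W$ is \emph{anchored} if $1\leq|S|\leq|W|/2$ and at least one of $S\cup\{x\}$ and $S\cup\{y\}$ induces a connected subgraph of $G$.
\end{definition}

\begin{theorem}\label{resbdd}
Let $\lambda>0$. Suppose that $x$ and $y$ each have a neighbour in $W$, and that
\begin{equation}\label{expand}
\eout(S)-\ein(S)\geq\lambda|S|\qquad\text{for every anchored set }S.
\end{equation}
Then $x$ and $y$ lie in the same component, and with $r:=r(x,y)$ we have
\[ r-r^2\leq R(x,y)\leq(1+2/\lambda)\,r. \]
\end{theorem}

\begin{proof}
Let $A$ and $B$ be the sets of neighbours of $x$ and $y$ in $W$. A component of $G[W]$ that meets $A\cup B$ has no outgoing edges, so by \eqref{expand} it has more than $|W|/2$ vertices. Hence there is exactly one such component $K$, and $K\cup\{x,y\}$ is a component of $G$.

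Assume first that $xy\notin E$. Choose the voltage $f$ so that $0$ is a median of its values on $K$, that is, each of $\{f>0\}$ and $\{f<0\}$ contains at most half of $K$. For a function $g$ on $K$ write
\[ \|g\|^2:=\sum_{v\in K}g(v)^2\qquad\text{and}\qquad\ce(g):=\sum_{uv\in E(G[K])}\big(g(u)-g(v)\big)^2. \]

\begin{cla}
We have $\lambda\|f\|^2\leq2\,\ce(f)$.
\end{cla}

\begin{poc}
For $t\geq0$ let $S_t:=\{v\in K:f(v)>t\}$, so that $|S_t|\leq|K|/2$. Let $U$ be a component of the subgraph induced by $\{v\in K\cup\{x,y\}:f(v)>t\}$. Since $U$ misses part of $K$, some edge leaves $U$, and $f$ strictly decreases along every such edge. Summing \eqref{kirchhoff} over $u\in U$ gives $\mathbf{1}_{x\in U}-\mathbf{1}_{y\in U}>0$. Thus every such $U$ contains $x$ and not $y$, and so $S_t$ is empty or anchored.

For real $a,b$ we have $2(a-b)^2-(a^2-2b^2)=(a-2b)^2\geq0$. Apply this to each edge of $G[K]$, with $a$ the larger and $b$ the smaller value of $f_+$ at its ends. Write $a^2=\int_0^\infty\mathbf{1}_{a>t}\,2t\,dt$, and likewise for $b^2$. There are $\ein(S_t)+\eout(S_t)$ edges with $a>t$ and $\ein(S_t)$ edges with $b>t$. Therefore, by \eqref{expand},
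\[ 2\,\ce(f_+)\geq\int_0^\infty\big(\eout(S_t)-\ein(S_t)\big)\,2t\,dt\geq\lambda\int_0^\infty|S_t|\,2t\,dt=\lambda\|f_+\|^2. \]
Exchanging $x$ and $y$ gives the same bound for $f_-$. The claim follows by adding the two bounds, since $\ce(f_+)+\ce(f_-)\leq\ce(f)$ and $\|f_+\|^2+\|f_-\|^2=\|f\|^2$.
\end{poc}

Let $\Delta:=R(x,y)-r$. We use each of the two formulas in \eqref{energy} once. The currents on the $d(x)$ edges at $x$ sum to $1$, so their squares sum to at least $1/d(x)$, and similarly at $y$. The second formula therefore gives
\begin{equation}\label{first}
\Delta\geq\ce(f)\geq0.
\end{equation}
The first formula, Kirchhoff's law at $x$ and $y$, and two applications of Cauchy--Schwarz give
\begin{equation}\label{second}
\Delta=\frac1{d(x)}\sum_{v\in A}f(v)-\frac1{d(y)}\sum_{v\in B}f(v)\leq\frac{\|f_+\|}{\sqrt{d(x)}}+\frac{\|f_-\|}{\sqrt{d(y)}}\leq\sqrt r\,\|f\|.
\end{equation}
By \eqref{second}, the claim and \eqref{first} we have $\Delta^2\leq r\|f\|^2\leq2r\Delta/\lambda$. Hence $r\leq R(x,y)\leq(1+2/\lambda)r$.

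Now assume that $xy\in E$. The hypotheses still hold in $G-xy$, so the resistance $R'$ in that graph satisfies $r'\leq R'\leq(1+2/\lambda)r'$, where $r':=\frac1{d(x)-1}+\frac1{d(y)-1}\geq r$. Since $R(x,y)=R'/(1+R')$ and $t/(1+t)$ is increasing,
\[ r-r^2\leq\frac{r}{1+r}\leq R(x,y)\leq\left(1+\frac2\lambda\right)\frac{r'}{1+r'}. \]
Finally, $t/(1+t)$ is subadditive and maps $1/(k-1)$ to $1/k$, so $r'/(1+r')\leq r$.
\end{proof}

\section{Anchored Expansion in $\cg(n,p)$}\label{gnpsec}

Let $\cg\sim\cg(n,p)$ and take $(x,y)=(i,j)$ in Definition \ref{anchored}. Call an anchored set $S$ \emph{poor} if $\eout(S)-\ein(S)<np|S|/20$.

\begin{lemma}\label{union}
If $np$ exceeds a suitable absolute constant, then for every $s\geq1$,
\[ \pr{\text{there is a poor set of size }s}\leq e^{-2np/7-nps/100}. \]
\end{lemma}

\begin{proof}
Put $N:=|W|=n-2$ and $\mu:=Np\geq np-2$. Both are large when $np$ is, and we may assume that $s\leq N/2$. If $S$ is anchored then $\cg$ contains a tree with vertex set $S\cup\{i\}$ or $S\cup\{j\}$. By Cayley's formula, the expected number of such trees over all $S\subseteq W$ of size $s$ is
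\begin{equation}\label{trees}
2\binom Ns(s+1)^{s-1}p^s\leq2\mu^s\,\frac{(s+1)^s}{s!}\leq2(e\mu)^s,
\end{equation}
where we used $(s+1)^s/s!=\prod_{k=1}^s(1+1/k)^k$.

Fix one such tree and condition on its presence in $\cg$. Then $\ein(S)\leq s+Y$, where $Y$ counts the edges inside $S$ that are not in the tree. The variables $Y$ and $X:=\eout(S)$ are independent binomials, with $\mathbb{E}[Y]\leq ps^2/2$ and $\mathbb{E}[X]=ps(N-s)$. If $S$ is poor then $Y-X+s+nps/20>0$. Since $\frac1{20}\log\frac32<\frac1{48}$, we have $(3/2)^{np/20}\leq e^{\mu/48}$ for large $n$. By Markov's inequality and \eqref{mgf}, the conditional probability that $S$ is poor is at most
\[ \left(\tfrac32\right)^{s+nps/20}\ex{\left(\tfrac32\right)^Y}\ex{\left(\tfrac23\right)^X}\leq\left(\tfrac32\right)^s\exp\left(\frac{\mu s}{48}+\frac{ps^2}4-\frac{ps(N-s)}3\right)=\left(\tfrac32\right)^se^{-\mu\psi(s)}, \]
where $\psi(s):=\frac{5s}{16}-\frac{7s^2}{12N}$. The function $\psi$ is concave, with $\psi(1)=\frac5{16}-\frac7{12N}$ and $\psi(N/2)=\frac1{48}\cdot\frac N2$. For large $N$ the inequality $\psi(s)\geq\frac27+\frac s{50}$ thus holds at $s=1$ and at $s=N/2$, and hence in between. Multiplying by \eqref{trees}, the probability in the lemma is at most
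\[ 2e^{-2\mu/7}\left(\tfrac32\,e\mu\,e^{-\mu/50}\right)^s, \]
which is at most $e^{-2np/7-nps/100}$ once $np$ is large enough.
\end{proof}

\section{Proof of Theorems \ref{original} \& \ref{main}}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{resbdd} applies with $\lambda=np/20$ unless one of $i,j$ has no neighbour in $W$ or some anchored set is poor. By Lemma \ref{union}, for large $np$ this has probability at most
\[ 2(1-p)^{n-2}+e^{-2np/7}\sum_{s\geq1}e^{-nps/100}\leq e^{-2np/7}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{original}]
Since $np\leq n^{1/10}$ we have $\varepsilon_n\geq10/(np)$. On the event in Theorem \ref{main}, with $r:=r(i,j)$,
\[ |R(i,j)-r|\leq r^2+\frac{40r}{np}\leq\frac{2+4\varepsilon_nd(i)}{d(i)^2}+\frac{2+4\varepsilon_nd(j)}{d(j)^2}. \]
That event fails with probability at most $e^{-2np/7}$, which is $o(e^{-np/4})$ because $np\geq c\log n\to\infty$.
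\end{proof}

\section{Proof of Theorem \ref{moments}}\label{momsec}

To take expectations we need a rough bound on $R(i,j)$ that also holds on the exceptional event. Let $\sigma$ be the largest size of a poor set, with $\sigma:=0$ if there is none.

\begin{lemma}\label{crude}
If $\cg$ is connected then $R(i,j)\leq\dist(i,j)\leq2\sigma+4\log_2n+4$.
\end{lemma}

\begin{proof}
Let $\ell:=\lfloor(\dist(i,j)-1)/2\rfloor$. The balls of radius $\ell$ around $i$ and $j$ are disjoint, so one of them, say the first, contains at most half of $W$. Let $B_k$ be the set of vertices at distance between $1$ and $k$ from $i$. For $\sigma<k<\ell$ the set $B_k$ is anchored and has at least $k$ vertices, so it is not poor. Hence
\[ \ein(B_{k+1})\geq\ein(B_k)+\eout(B_k)\geq2\ein(B_k)+1. \]
It follows that $2^{\ell-\sigma-1}\leq\ein(B_\ell)+1\leq n^2$, and we conclude using $\dist(i,j)\leq2\ell+2$.
\end{proof}

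\begin{proof}[Proof of Theorem \ref{moments}]
Put $\delta:=1/(np)$. Write $X=O_*(a)$ if $\ex{|X|^q\mid\cc}^{1/q}=O(a)$ for every fixed $q\geq1$, uniformly in any vertices involved. By Cauchy--Schwarz, $O_*(a)O_*(b)=O_*(ab)$. At $np=\log n$ we have $\pr{\cc}\to1/e$ \cite[Theorem 7.3]{Bol}, and $\pr{\cc}$ increases with $p$. So conditioning on $\cc$ increases moments by at most a constant factor.

\emph{Degrees.} Let $\xi_v:=\delta d(v)-1$. A binomial variable with mean $M\geq1$ differs from $M$ by $O(\sqrt M)$ in every fixed $L^q$ norm. Applied to $d(v)$ and to $|E|$, this gives
\begin{equation}\label{xi}
\xi_v=O_*(\sqrt\delta)\qquad\text{and}\qquad\frac1n\sum_{v\in V}\xi_v=\frac{2|E|}{n^2p}-1=O_*(\delta).
\end{equation}
By symmetry the second estimate implies $\ex{\xi_v\mid\cc}=O(\delta)$. Also $1/d(v)=O_*(\delta)$, because $d(v)\geq1$ on $\cc$ and $\pr{d(v)<np/2}=e^{-\Omega(np)}$ by \eqref{mgf}. Therefore
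\begin{equation}\label{recip}
\frac{np}{d(v)}=1-\xi_v+\xi_v^2\,\frac{np}{d(v)}=1-\xi_v+O_*(\delta).
\end{equation}

\emph{Resistances.} Lemma \ref{union} gives $\sigma=O_*(1)$, so $R(i,j)=O_*(\log n)=O_*(1/\delta)$ by Lemma \ref{crude}. The exceptional event $\mathcal B$ of Theorem \ref{main} has probability $e^{-\Omega(1/\delta)}$, so $\mathbf{1}_{\mathcal B}=O_*(\delta^3)$. On $\cc$ we have $r:=r(i,j)\leq2$, and hence
\begin{equation}\label{Rstar}
|R(i,j)-r|\leq r^2+40\delta r+\big(R(i,j)+2\big)\mathbf{1}_{\mathcal B}=O_*(\delta^2).
\end{equation}

\emph{Hitting times.} Substitute \eqref{Rstar} into \eqref{tetali}. For $u\notin\{i,j\}$ the bracket equals $2/d(j)+O_*(\delta^2)$. For $u\in\{i,j\}$ it equals $2/d(j)+O_*(\delta)$. Since $d(u)=O_*(1/\delta)$ and $n\delta\geq1$, we obtain $h(i,j)=2|E|/d(j)+O_*(n\delta)$.

Combining these estimates with \eqref{xi} and \eqref{recip} yields
\[ \frac{np\,R(i,j)}2=1-\frac{\xi_i+\xi_j}2+O_*(\delta)\qquad\text{and}\qquad\frac{h(i,j)}n=1-\xi_j+O_*(\delta). \]
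The theorem follows, as $\ex{\xi_v\mid\cc}$ and $\ex{\xi_v^2\mid\cc}$ are both $O(\delta)$.
\end{proof}

\end{document}
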